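\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pd}{\partial}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\JJ}{{\mathcal{J}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ly}{\langle y\rangle}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Berry phase for a potential well transported in an inhomogeneous magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A potential well is carried along a planar loop through a smooth bounded magnetic field and a background potential, neither of which needs any symmetry. We find the Berry phase of a spectral subspace protected by a gap, which may be anything from one bound state to a filled Fermi sea. If the well adds $N$ states to the subspace, the phase is $N$ times the enclosed flux, with an error controlled by the inhomogeneity near the loop. In a quasiperiodic background the phase per unit area differs from this value by a quantized amount. The difference can be nonzero: for a suitable well, an arbitrarily weak periodic modulation gives the ground state any prescribed phase per unit area.
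\end{abstract}

\noindent A charged particle carried around a loop records the magnetic flux in its geometric phase. Berry \cite{Ber} showed this for a box which stays outside the field. Exner and Geyler \cite{EG} proved that in a homogeneous field the phase of a simple bound state of a transported well is exactly the enclosed flux. The same is true for a point interaction in the Euclidean \cite{EG1} or Lobachevsky \cite{AEG} plane. For finitely many electrons in a homogeneous field the corresponding statement is the screening sum rule of molecular physics \cite{YM,PCTH}. For quantum Hall quasiholes the relation between phase and charge goes back to \cite{ASW}; see \cite{PMGG} for numerical work on lattices. Without translation invariance the results we know of concern special models: a point interaction in a rotationally symmetric field \cite{EG1}, a charge cloud moved across a flux line \cite{Ah}, and a harmonic trap in a Hofstadter lattice, where a Chern number over the trap position appears \cite{OPC}.

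In this letter we remove from the result of \cite{EG} both the homogeneity of the field and the simplicity of the eigenvalue, allowing even spectral subspaces of infinite dimension. We obtain an exact formula for the phase and a local bound on its deviation from the flux (Theorem~1). We then show when the flux governs the phase of large loops (Theorem~2), that its failure to do so is quantized in quasiperiodic backgrounds (Theorem~3), and that this failure does occur (Theorem~4). As in \cite{EG}, we pass to a frame moving with the well. The magnetic translations used there are replaced by translations accompanied by a straight-line phase, a device familiar from magnetic perturbation theory \cite{Ne2}.

We use units in which $\hbar$, the speed of light, the charge and twice the mass equal one; for a negative charge replace $B$ by $-B$. The flux quantum is then $2\pi$, and the result of \cite{EG} reads $\gamma(\CC)=\Phi_\CC$, where $\Phi_\CC=\oint_\CC A\cdot da$. We write $p=-i\nabla$, $y^\perp=(-y_2,y_1)$ and $\ly=(1+|y|^2)^{1/2}$. The operators we study in $L^2(\R^2)$ are
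\be H^0=(p-A)^2+W(x)\,,\qquad H(a)=H^0+V(x-a)\,. \ee
Here $A$ is smooth, and $B=\operatorname{curl}A$ and $W$ are real and bounded with all their derivatives. We call $\omega=(B,W)$ the \emph{background}. The well $V$ is real, with $e^{\nu|y|}V\in L^{1+\nu}$ for some $\nu>0$. By the diamagnetic inequality $e^{\nu|y|}V$ is infinitesimally form bounded with respect to $(p-A)^2$, uniformly in $A$, so $H(a)$ is defined as a form sum.

The transported states are selected by an energy window $(\mu_-(a),\mu_+(a))$ which depends continuously on $a$. The \emph{gap condition} at $a$ means that
\be \|\omega\|_\infty\le M,\quad |\mu_\pm(a)|\le M,\quad
\operatorname{dist}\big(\mu_\pm(a),\,\sigma(H^0)\cup\sigma(H(a))\big)\ge g
\label{gap} \ee
with fixed $M\ge g>0$. Constants denoted by $c$ and $\kappa$ depend on $V,M,g$ only, while $c'$ may depend on anything except the loop. Let $P_a$ and $P^0$ be the spectral projections of $H(a)$ and $H^0$ on the window. The second does not change as $a$ moves in a connected set where (\ref{gap}) holds. We shall see that $P_a-P^0$ is trace class and continuously differentiable in the trace norm $\|\cdot\|_1$. The trace of a difference of projections is an integer \cite{ASS}, so
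\be N=\Tr(P_a-P^0) \ee
is a constant integer. For a group of bound states away from $\sigma(H^0)$ we have $P^0=0$, and $N$ is their number. If $\mu_-$ lies below the spectra, $P_a$ is a Fermi projection and $N$ is the excess charge of the Fermi sea.

Let $\CC$ be a piecewise smooth loop with length $|\CC|$ and oriented area $S$, smoothly parametrized as $a(\tau)$, $0\le\tau\le1$. For any loop of orthogonal projections $P(\tau)$ with trace class derivative, the adiabatic transport \cite{Ka} solves $\dot T=[\dot P,P]T$, $T(0)=1$. The Berry phase is defined by the Fredholm determinant
\be e^{i\gamma[P]}=\det\big(T(1)|_{\operatorname{Ran}P(0)}\big)\,, \ee
and we put $\gamma(\CC)=\gamma[P_{a(\cdot)}]$. In rank one this is $\oint i\langle\psi,d\psi\rangle$. In general it is the phase of the determinant of the Wilczek--Zee holonomy \cite{WZ}, that is, of the fermionic state which fills the window.

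Two standard properties of the phase will be needed. The first is
\be |e^{i\gamma[P]}-1|\le\|T(1)-1\|_1\le 2\int_0^1\|\dot P\|_1\,d\tau\,. \label{len} \ee
The second is the Stokes formula for a smooth family of loops $P(s,\tau)$,
\be \frac{d}{ds}\gamma[P(s,\cdot)]=\int_0^1F(\pd_s,\pd_\tau)\,d\tau\,,\qquad
F=i\Tr(P\,dP\wedge dP)\,. \label{stokes} \ee
To check it, let $R(s,\tau)$ be the transport first along $s$ at $\tau=0$ and then along $\tau$. The form $i\Tr(P(0,0)R^*dR)$ has differential $F$. Its $\tau$-component vanishes, and its $s$-component equals $0$ at $\tau=0$ and $-d\gamma/ds$ at $\tau=1$. Note also that derivatives of $P$ are off-diagonal with respect to $P$, so $dF=i\Tr(dP\wedge dP\wedge dP)=0$.

\medskip
We now introduce the moving frame. Put
\be (U_af)(x)=e^{i\varphi(a,x)}f(y)\,,\quad y=x-a\,,\quad
\varphi(a,x)=\int_0^1A(a+sy)\cdot y\,ds\,. \ee
Differentiation under the integral and integration by parts in $s$ give
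\begin{align*}
\nabla_x\varphi&=A(x)-y^\perp\!\int_0^1 sB(a+sy)\,ds\,,\\
\nabla_a\varphi&=-A(a)-y^\perp\!\int_0^1(1-s)B(a+sy)\,ds\,.
\end{align*}
Write $\omega_a=\omega(a+\cdot)$ for the background seen from the well. By the first relation $U_a^*H^0U_a=h^0(\omega_a)$ and $U_a^*H(a)U_a=h(\omega_a)$, where
\be h^0(\omega)=(p-A_\omega)^2+W\,,\quad h(\omega)=h^0(\omega)+V\,,\quad
A_\omega(y)=y^\perp\!\int_0^1sB(sy)\,ds\,. \ee
By the second, the generator of the motion is
\be G(a):=iU_a^*\nabla_aU_a=A(a)+K(a)\,,\quad
K(a)=p+y^\perp\!\int_0^1(1-s)B(a+sy)\,ds\,. \label{gen} \ee
The definition of $G$ implies $\pd_1G_2-\pd_2G_1=i[G_1,G_2]$ on $C_0^\infty$.

Let $Q$ and $Q^0$ be the spectral projections of $h(\omega)$ and $h^0(\omega)$ on the window, and $D=Q-Q^0$. In the moving frame $Q^0$ varies too, and its derivative need not be trace class. We remove this difficulty by the doubling construction of K-theory. In $L^2\oplus L^2$ put
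\be Z=\begin{pmatrix}1-Q^0&Q^0\\ Q^0&1-Q^0\end{pmatrix},\qquad
\Pi=Z\big(Q\oplus(1-Q^0)\big)Z\,. \ee
The operator $Z$ is self-adjoint and unitary, and multiplying out we find
\be \Pi=\Pi^0+\Delta\,,\qquad \Pi^0=0\oplus1\,,\qquad \Delta=Z(D\oplus0)Z\,. \ee
Scalar operators will act diagonally, so they commute with $\Pi^0$. Let $\Pi_a$ and $\Delta_a$ refer to the background $\omega_a$. Then $U_a\Pi_aU_a^*$ is obtained from $P_a\oplus(1-P^0)$ by conjugation with a unitary built from $P^0$, which is independent of $a$. Hence
\be \gamma(\CC)=\gamma[U_a\Pi_aU_a^*]\,,\qquad \Tr\Delta_a=N\,. \label{double} \ee

\medskip
Next we show that $\Delta$ is localized at the well and feels only the nearby background. Let $X_s^\pm=e^{-s\ly}\mathcal H^{\pm1}$, where $\mathcal H^{\pm1}$ are the ordinary Sobolev spaces, and let $\|\omega\|_\kappa=\sup_y e^{-\kappa|y|}(|B|+|W|)$. Denote by $r(z)$ and $r^0(z)$ the resolvents of $h$ and $h^0$, with $z$ on the boundary of the rectangle with vertices $\mu_\pm\pm ig$. Under the gap condition there is a $\kappa>0$ such that for fixed $-3\kappa\le s'<s\le3\kappa$ the following hold uniformly:
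\begin{itemize}
\item[(a)] $r(z)$ and $r^0(z)$ are bounded from $X^-_s$ to $X^+_{s'}$;
\item[(b)] the embedding of $X^+_s$ into $X^-_{s'}$ is Hilbert--Schmidt;
\item[(c)] $V$ is bounded from $X^+_{-3\kappa}$ to $X^-_{3\kappa}$;
\item[(d)] $h(\omega)-h(\omega')$ has norm at most $c\|\omega-\omega'\|_\infty$ from $X^+_s$ to $X^-_{s'}$, and at most $c\|\omega-\omega'\|_\kappa$ from $X^+_s$ to $X^-_{s'-\kappa}$.
\end{itemize}
Claim (a) is the Combes--Thomas argument \cite{CT}. The resolvent maps the dual of the magnetic form domain into that domain with norm at most $c$. Conjugation by $e^{s\ly}$ changes the form by $O(s)$, so by the Neumann series the bound persists for small $|s|$. Since $|A_\omega(y)|\le M|y|$, one can pass between magnetic and ordinary Sobolev norms with an arbitrarily small loss in $s$.

For (b), recall that $f_1(y)f_2(p)$ belongs to the fourth Schatten class if $f_1,f_2\in L^4$ \cite[Thm.~4.1]{Si}. Therefore $\langle p\rangle^{-1}e^{-(s-s')\ly}\langle p\rangle^{-1}$ is Hilbert--Schmidt. Claim (c) holds once $6\kappa\le\nu$. Finally, (d) follows by expanding the square, because $|A_\omega-A_{\omega'}|$ is bounded both by $|y|\,\|\omega-\omega'\|_\infty$ and by $|y|e^{\kappa|y|}\|\omega-\omega'\|_\kappa$.

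Let $\JJ$ be the space of trace class maps from $X^-_{-\kappa}$ to $X^+_\kappa$, or of $2\times2$ matrices of such maps. We have
$$ D=\frac1{2\pi i}\oint r(z)Vr^0(z)\,dz\,,\qquad D=DQ^2+(Q^0)^2D\,. $$
Thus $D$ and each entry of $\Delta$ is a finite sum of contour integrals of products of at least four resolvents. In each product one pair of neighbours is separated by $V$, and the remaining pairs, at least two, by the embedding (b). Read such a product from the right, starting at $s=-\kappa$. Every resolvent and embedding lowers $s$ by as little as we please, and $V$ raises it to $3\kappa$. The two Hilbert--Schmidt factors put the product into $\JJ$. To compare two backgrounds, replace the resolvents one at a time using
$$ r_\omega-r_{\omega'}=-r_\omega\big(h(\omega)-h(\omega')\big)r_{\omega'}\,. $$
By (d) this costs one further loss of $\kappa$, which can be afforded on either side of $V$. For backgrounds which satisfy the gap condition with a common window we obtain
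\be \|\Delta(\omega)\|_\JJ\le c\,,\qquad
\|\Delta(\omega)-\Delta(\omega')\|_\JJ\le c\,\|\omega-\omega'\|_\kappa\,, \label{loc} \ee
and the same for $D$.

A continuously varying window can be frozen locally without changing the projections, so we choose $c,\kappa$ to serve for $g/2$ as well. The operator $h(\omega)$ is a quadratic polynomial in $\omega$, and the first bound in (d) has an arbitrarily small loss, so the resolvent identity can be iterated. Hence $D$ and $\Delta$ are smooth in $\JJ$ along any gapped family of backgrounds which is smooth in the supremum norm. Since $K(a)$ is uniformly bounded from $X^+_\kappa$ to $L^2$, it follows that $P_a-P^0=U_aD(\omega_a)U_a^*$ is continuously differentiable in the trace norm, as promised.

\medskip
The last ingredient is the effect of the change of frame. We claim that for any loop of orthogonal projections $\Pi(\tau)=\Pi^0+\Delta(\tau)$ with $\Delta$ of class $C^1$ in $\JJ$,
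\be \gamma[U_{a(\tau)}\Pi U_{a(\tau)}^*]=\gamma[\Pi]+\int_0^1\Tr\big(G(a)\Delta\big)\cdot\dot a\,d\tau
\pmod{2\pi}\,. \label{frame} \ee
Suppose first that $\Delta$ is smooth in $\tau$ and has its range in $\mathcal E\oplus\mathcal E$, with a fixed finite-dimensional $\mathcal E\subset C_0^\infty$. Consider the family $U_a\Pi(\tau)U_a^*$ with $a$ and $\tau$ independent. Its derivatives, conjugated back by $U_a$, are $-i[G_j,\Delta]=-i[G_j,\Pi]$ and $\dot\Delta$. If $Y$ is any of these off-diagonal operators, cyclicity of the trace gives
$$ i\Tr\Pi\big[-i[G_j,\Pi],Y\big]=-\Tr G_j\big[\Pi,[\Pi,Y]\big]=-\Tr G_jY\,. $$
The curvature of the family is therefore
$$ F(\pd_j,\pd_\tau)=-\Tr G_j\dot\Delta\,,\qquad
F(\pd_1,\pd_2)=i\Tr[G_1,G_2]\Delta=\Tr(\pd_1G_2-\pd_2G_1)\Delta\,. $$
In other words, $F=d\big(\Tr(G\Delta)\cdot da\big)$. Applying (\ref{stokes}) to the loops $\tau\mapsto(sa(\tau),\tau)$, $0\le s\le1$, we get (\ref{frame}).

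A general $\Delta$ is the $C^1$ limit in $\JJ$ of self-adjoint loops $\Delta_n$ of the special kind. The spectral projection $\Pi_n$ of $\Pi^0+\Delta_n$ on the disc $|z-1|<\frac12$ differs from $\Pi^0$ by a loop of the same kind, and
$$ \Pi_n-\Pi=\frac1{2\pi i}\oint_{|z-1|=1/2}(z-\Pi^0-\Delta_n)^{-1}(\Delta_n-\Delta)(z-\Pi)^{-1}dz\,. $$
The operator $(z-\Pi)^{-1}=(z-1)^{-1}\Pi+z^{-1}(1-\Pi)$ is bounded in both $X^+_\kappa$ and $X^-_{-\kappa}$. By the Neumann series so is the other resolvent, uniformly for large $n$. Thus $\Pi_n-\Pi\to0$ in $C^1$ with values in $\JJ$. Both sides of (\ref{frame}) are continuous under this convergence, and the claim follows.

Combining (\ref{gen}), (\ref{double}) and (\ref{frame}) we arrive at the exact formula
\be \gamma(\CC)=N\Phi_\CC+\oint_\CC k(a)\cdot da+\gamma[\Pi_a]\pmod{2\pi}\,,\qquad
k(a)=\Tr\big(K(a)\Delta_a\big)\,, \label{main} \ee
where $|k(a)|\le c$. To estimate the last two terms we measure the inhomogeneity near the point $a$ by
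\be \eta(a)=\sup_x\,e^{-\kappa|x-a|/2}\big(|\nabla B(x)|+|\nabla W(x)|\big)\,. \ee
By (\ref{loc}) and (\ref{gen}), $\|\dot\Delta_a\|_\JJ$ and the norm of $\dot K$ from $X^+_\kappa$ to $L^2$ are at most $c\,\eta(a)|\dot a|$, and hence so is $|\dot k|$. Now (\ref{len}) takes care of $\gamma[\Pi_a]$, while $\oint k\cdot da=-\int_0^1\dot k\cdot(a-a(0))\,d\tau$.

If $V$ is even, one can do better. The inversion $y\mapsto-y$ shows that $k$ changes sign when $\omega_a$ is replaced by $\check\omega_a(y)=\omega_a(-y)$. We have $|\omega_a(y)-\check\omega_a(y)|\le c|y|e^{\kappa|y|/2}\eta(a)$, so (\ref{loc}) and (\ref{gen}) give $|k(a)|\le c\,\eta(a)$. We have proved the first of the announced results.

\begin{theorem}
Let the gap condition hold at the points of $\CC$. Then the Berry phase is given by (\ref{main}), and
\be \big|e^{i\gamma(\CC)}-e^{iN\Phi_\CC}\big|\le c\,(1+\operatorname{diam}\CC)\oint_\CC\eta(a)\,|da|\,. \ee
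For an even well the factor $1+\operatorname{diam}\CC$ can be omitted. If $B$ and $W$ are constant, then $\gamma(\CC)=NBS$ modulo $2\pi$.
\end{theorem}

The formula of \cite{EG} is the last statement with $P^0=0$ and $N=1$. In a homogeneous field the theorem also covers filled Landau levels. A level which has lost $n$ states to the well acquires the phase $-nBS$, in agreement with the sign reversal noticed in \cite{EG1} for a point interaction. No gap is required for positions of the well inside the loop. If the background is constant within a distance $d$ of $\CC$, the error is $O(e^{-\kappa d/2})$, even when the field farther inside is strongly inhomogeneous.

\medskip
For a large loop which runs through an inhomogeneous region, a statement modulo $2\pi$ is no longer informative. From now on we assume the gap condition for all $a\in\R^2$ and regard $\gamma(\CC)$ as a real number, fixed by shrinking the loop continuously to a point. By (\ref{stokes}), the formula (\ref{main}) then holds between real numbers, with $\gamma[\Pi_a]$ equal to the integral of the curvature $F$ of $\Pi_a$ over a surface spanning $\CC$. The term containing $k$ is at most $c|\CC|$, so only $F$ can compete with the flux.

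Call the background \emph{deformable} if it is the endpoint $t=1$ of a family $\omega^t(x)$, $0\le t\le1$, bounded with all its derivatives in $(t,x)$, such that $\omega^0$ is constant and the gap condition holds throughout, with a window continuous in $(t,a)$. In this case $\Pi$ is a smooth function of $(t,a)$, independent of $a$ at $t=0$, and (\ref{stokes}) gives
$$ \gamma[\Pi_a]=\int_0^1\!dt\oint_\CC\sum_jF(\pd_t,\pd_j)\,da_j\,. $$
The integrand is bounded in view of (\ref{loc}).

To produce deformable backgrounds we use the stability of gaps \cite{Ne1}. There is a $\delta=\delta(V,M,g)>0$ such that a distance $g$ from $\mu_\pm$ to the spectra of $h(\omega)$ and $h^0(\omega)$ remains at least $g/2$ for every $\omega'$ with $\|\omega'-\omega\|_\infty\le\delta$. Indeed, take a partition of unity $\sum\chi_j^2=1$ on a length scale $L$. On the support of $\chi_j$ we can write $A_{\omega'}=A_\omega+\nabla\vartheta_j+O(L\delta)$. For real $z$ with $|z-\mu_\pm|\le g/2$, the operator $\sum_j\chi_je^{i\vartheta_j}r_\omega(z)e^{-i\vartheta_j}\chi_j$ is a right inverse of $h(\omega')-z$ on the dual of the form domain, up to an error of norm $O(L^{-1}+L\delta)$. It suffices to take $L=\delta^{-1/2}$, and the same applies to $h^0$.

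Linear interpolation now shows that a background within $\delta$ of a gapped constant one is deformable. Rescaling the plane turns a narrow well $\ell^{-2}V(y/\ell)$ into $V$ and the background into $\ell^2\omega(\ell x)$, which is within $\delta$ of zero for small $\ell$. We thus have the following.

\begin{theorem}
In a deformable background, $|\gamma(\CC)-N\Phi_\CC|\le c'|\CC|$ for all loops. This applies to every sufficiently small bounded perturbation of a gapped homogeneous background. It also applies in an arbitrary background, for small $\ell$, to the bound states of the well $\ell^{-2}V(y/\ell)$ which originate from a given negative eigenvalue of $p^2+V$.
\end{theorem}

We turn to backgrounds which need not be deformable but are quasiperiodic. Let $q_1,\dots,q_n\in\R^2$ be linearly independent over the rationals, and let $\theta(x)=(q_1\cdot x,\dots,q_n\cdot x)$ take values in the torus $\mathbb T^n=(\R/2\pi\mathbb Z)^n$. Suppose that $\omega(x)=\Omega(\theta(x))$ with a smooth $\Omega$, and that $\mu_\pm(a)$ are continuous functions of $\theta(a)$.

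By Kronecker's theorem the points $\theta(a)$ are dense in $\mathbb T^n$. The stability of gaps then extends the gap condition, with a smaller $g$, to the backgrounds $\Omega(\theta+\theta(\cdot))$ for all $\theta\in\mathbb T^n$. Hence $\Pi_a$ is the restriction of a smooth family on $\mathbb T^n$, whose curvature $F$ is a closed two-form. Apply (\ref{stokes}) to the coordinate torus $(\theta_j,\theta_l)$, viewed as a family of loops whose first and last members coincide. It shows that the integral of $F$ over this torus is $2\pi m_{jl}$ with an integer $m_{jl}$. By de Rham's theorem,
$$ F=\frac1{2\pi}\sum_{j<l}m_{jl}\,d\theta_j\wedge d\theta_l+d\xi $$
with a smooth one-form $\xi$ on $\mathbb T^n$. We pull this back to the plane and insert it in (\ref{main}). The pullback of $\xi$ is bounded. In the periodic case both it and $k$ are periodic, so they integrate to zero around a cell. This yields a statement reminiscent of gap labelling \cite{DAZ}.

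\begin{theorem}
In a quasiperiodic background there are integers $m_{jl}$ such that for all loops
\be \Big|\gamma(\CC)-N\Phi_\CC-\frac S{2\pi}\sum_{j<l}m_{jl}\,q_j\wedge q_l\Big|\le c'|\CC|\,. \label{label} \ee
If the background is periodic, with $n=2$ and $q_1\wedge q_2>0$, and $\CC$ is the positively oriented boundary of a period cell, then $\gamma(\CC)=N\Phi_\CC+2\pi m_{12}$ exactly.
\end{theorem}

It remains to show that the integers can be nonzero. Start from a homogeneous field $B_0\ne0$; after a scaling and a reflection we may take $B_0=2$ and $A=y^\perp$. For each angular momentum $l\ge0$ the operator $H^0$ has the simple eigenvalue $2$, with the eigenfunction
$$ \phi_l=(\pi\,l!)^{-1/2}(y_1+iy_2)^le^{-|y|^2/2}\,, $$
and the rest of its spectrum lies in $[6,\infty)$.

We first construct a well with a doubly degenerate ground state. Let $\chi\ge0$ be smooth, nonzero and supported in $[-\frac14,\frac14]$, and put $V(y)=-\lambda\chi(|y|^2-\rho)$ with $\frac12\le\rho\le\frac32$ and a small $\lambda>0$. The lowest eigenvalue with angular momentum $l\ge0$ is
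$$ E_l=2-\lambda t_l+O(\lambda^2)\,,\qquad t_l=\frac1{l!}\int\chi(u-\rho)\,u^le^{-u}du\,, $$
uniformly in $l$ and $\rho$. We have $t_1<t_0$ for $\rho=\frac12$ and $t_1>t_0$ for $\rho=\frac32$. Since $u\le\frac74$ on the support, also $t_{l+1}\le\frac78t_l$ for $l\ge1$. By continuity, for every small $\lambda$ there is a $\rho$ such that $E_0=E_1<2$ is an isolated ground state of multiplicity exactly two. As $\lambda\to0$, its eigenfunctions converge to $\phi_0$ and $\phi_1$ in the form norm.

Now choose vectors $q_1,q_2,q_3$ of a common length $q$, with zero sum and $q_1\wedge q_2=\frac{\sqrt3}2q^2$, and put
$$ w(x)=\cos q_1\!\cdot x+\cos q_2\!\cdot x+\cos q_3\!\cdot x\,. $$
We treat the backgrounds $(2,\epsilon w)$ and $(2+\epsilon w,0)$ together. In the second we use the vector potential $y^\perp-\epsilon q^{-2}(\nabla w)^\perp(a+y)$ in the moving frame. It differs from $A_{\omega_a}$ by a gauge transformation which tends strongly to the identity as $\epsilon\to0$, uniformly in $a$, so the limit of the eigenprojections is not affected.

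In both cases the perturbation is $\epsilon Y_a+O(\epsilon^2)$, with $Y_a$ form bounded uniformly in $a$, and $Y_a$ has the same matrix as $w(a+y)$ between $\phi_0$ and $\phi_1$. For the modulated field this follows from the identity $(p-A)^2=\mathcal D^*\mathcal D+B$, where $\mathcal D=(p_1-A_1)+i(p_2-A_2)$, because $\mathcal D\phi_l=O(\epsilon)$. Gaussian integration gives the matrix
\be \Lambda(a)=e^{-q^2/4}\left[\Big(1-\frac{q^2}8\Big)w(a)+\begin{pmatrix}b&\zeta\\ \bar\zeta&-b\end{pmatrix}\right],
\quad b=\frac{q^2}8w(a)\,,\quad \zeta=\frac12(\pd_1+i\pd_2)w(a)\,. \ee
The function $\zeta$ vanishes when the three numbers $\sin q_j\cdot a$ coincide. The angles $q_j\cdot a$ add up to zero, so modulo $2\pi$ they are then either all equal to one of $0,\pm\frac{2\pi}3$, or a permutation of $(0,\pi,\pi)$. The corresponding values of $w$ are $3$, $-\frac32$ and $-1$. Thus $b$ and $\zeta$ never vanish together, and $\Lambda(a)$ always has simple eigenvalues.

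The upper eigenvector is $(\zeta,\sqrt{b^2+|\zeta|^2}-b)$. It vanishes only where $\zeta=0$ and $b>0$, which happens once per cell, at $a=0$. Near this point $\zeta=-\frac34q^2(a_1+ia_2)+O(|a|^3)$ and the second component is $O(|a|^2)$. The Berry potential of the normalized eigenvector therefore integrates to $-2\pi+o(1)$ over a small counterclockwise circle around the point. Applying the Stokes theorem to the torus with the small disc removed, we find $m_{12}=1$ for the upper eigenvector, and consequently $m_{12}=-1$ for the lower one.

Fix $\lambda$ so small that the matrix of $Y_a$ in the true ground state space also has simple eigenvalues, with eigenprojections within $\frac12$ of those of $\Lambda(a)$ for all $a$. By degenerate perturbation theory, for small $\epsilon\ne0$ the ground state of $h(\omega_a)$ is simple. As $|\epsilon|\to0$ its projection converges uniformly to the lower of these eigenprojections if $\epsilon>0$, and to the upper one if $\epsilon<0$. Two families of rank-one projections at a distance less than one are homotopic, so they have the same $m_{12}$.

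We take $\mu_-$ below the spectrum and $\mu_+(a)$ halfway between the two lowest eigenvalues. Since $H^0\ge2-3|\epsilon|$, the gap condition holds for small $\epsilon$, with $P^0=0$ and $N=1$. In both backgrounds $\Phi_\CC=2S+O(|\CC|)$, so (\ref{label}) gives
$$ \gamma(\CC)=\Big(2-\frac{\sqrt3}{4\pi}\,q^2\operatorname{sgn}\epsilon\Big)S+O(|\CC|)\,. $$
As $q$ and the sign of the modulation are at our disposal, we have proved the last of our claims.

\begin{theorem}
Let $B_0\ne0$ and $\beta\ne B_0$ be real. There are a radial well $V\in C_0^\infty$, $V\le0$, and a periodic function $w$ of zero mean with the following property. For all small $\epsilon>0$, in each of the backgrounds $(B_0,\epsilon w)$ and $(B_0+\epsilon w,0)$, the ground state of $H(a)$ is simple and isolated for every $a$, and its Berry phase satisfies $|\gamma(\CC)-\beta S|\le c'|\CC|$ for all loops.
\end{theorem}

A few comments may help to interpret these results. An arbitrarily weak modulation can cancel or reverse the phase per unit area. This does not contradict Theorem~2, because the gap above the ground state closes at $\epsilon=0$; the two lowest states together do follow the flux. The mechanism is that of optical flux lattices \cite{Co}, with the two orbitals of the well playing the role of a spin. The extra term is invisible in $e^{i\gamma}$ for the boundary of a cell. It shows in the number of turns which $e^{i\gamma}$ makes while the loop is inflated.

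The middle term of (\ref{main}) has a simple meaning for bound states. The velocity $2(p-A_\omega)=i[h,y]$ has zero mean in an eigenstate, so for $P^0=0$
$$ k(a)=\int_{\R^2}\varrho_a(y)\,y^\perp\int_0^1B(a+sy)\,ds\,dy\,, $$
where $\varrho_a$ is the particle density in the moving frame. If the density did not change during the motion, the first two terms of (\ref{main}) would be the flux through the shifted loop $\CC+y$ integrated against it. The last term is the phase produced by the deformation of the state.

The decay of $V$ was used only to place $\Delta$ in $\JJ$. For bound states in a homogeneous background, (\ref{frame}) therefore gives $\gamma(\CC)=NBS$ for any well whose eigenfunctions in the window belong to some $X^+_\kappa$. Point interactions, mobility gaps and interacting Fermi seas are not covered by our argument.

Finally, Theorems 1 and 2 remain valid in three dimensions, for a field of arbitrarily varying direction and a nonplanar loop, with $BS$ understood as the flux. One replaces $By^\perp$ by $\vec B\times y$ and requires $e^{\nu|y|}V\in L^{3/2+\nu}$. The only other place where the dimension enters is (b), and it still holds because $\langle p\rangle^{-1}\in L^4(\R^3)$.

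\end{document}
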